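\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cLR}{\mathcal{LR}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tS}{\tilde{S}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\rd}{rd}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{conj}[Th]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cells in polygon groups and semicontinuity]
{Kazhdan-Lusztig cells in polygon groups and the failure of semicontinuity}
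\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Bonnaf\'e's semicontinuity conjecture for Kazhdan-Lusztig cells: it fails at equal parameters in a Coxeter group of rank $4$. We also determine the cells of all hyperbolic polygon groups, for all parameters, and decide exactly which of these groups satisfy the conjecture. An infinite Coxeter group of rank $3$ violates it if and only if its labels are $(k,2k,n)$, with $k$ odd and $n$ even or infinite, and it is not of type $\tilde G_2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system. To each weight function $L:W\to\nZ$, Lusztig \cite{Lus} attaches partitions of $W$ into left, right and two-sided cells. When $L$ is the length function these are the cells of Kazhdan and Lusztig \cite{KL}. The semicontinuity conjecture of Bonnaf\'e \cite{Bon} predicts how the cells depend on $L$, for every $W$ of finite rank. Finitely many hyperplanes should cut the space of weight functions into facets on which the cells are constant, and the cells of a facet should be generated by those of the adjacent chambers.

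The conjecture was checked for dihedral groups, for $F_4$ and for $B_n$ with $n\leq 6$ (see \cite{Bon}). Guilhot \cite{Gu} proved it for $\tilde B_2$ and $\tilde G_2$, by showing that their cells are the connected components of the level sets of an explicit function $\ba'$. Lusztig's conjectures {\bf P1}--{\bf P15} were later established for these two groups by Guilhot and Parkinson \cite{GP1,GP2}. For positive parameters, the cells are also known for universal groups \cite{SY}, for right-angled groups and groups with complete graph \cite{Xie}, and for hyperbolic groups of rank $3$ \cite{GX}. For general hyperbolic polygons and equal parameters, a description was conjectured by Belolipetsky, Gunnells and Scott \cite{BGS}.

This paper has three results. The first is that the semicontinuity conjecture is false. In a group of rank $4$ we exhibit a set which is a union of left cells on both sides of the equal parameter line, but not on the line itself (Theorem \ref{four}). The second extends Guilhot's description of the cells to the reflection groups of all hyperbolic polygons, and to all Coxeter groups in which no three generators have pairwise finite labels (Theorem \ref{cells}). Parameters equal to zero are allowed. The third is a necessary and sufficient condition on the labels for such a group to satisfy the semicontinuity conjecture (Theorem \ref{class}). It shows that $\tilde G_2$ belongs to an infinite family of triangle groups whose other members are all counterexamples.

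No computer calculation is used in the proofs of these three theorems. The counterexamples rest on Geck's induction of cells \cite{Ge1} and on a variant of Guilhot's generalized induction \cite{Gu2}. For triangle groups with positive parameters we quote the cells from Xie and Gao--Xie \cite{Xie,GX}. For the other groups we prove a degree estimate, and then follow their method of descending induction and factorization of the Kazhdan-Lusztig basis.

\section{Generalities}
Let $(W,S)$ be a Coxeter system with length function $\ell$ and labels $m_{st}$. The set $S$ is finite unless we say otherwise. For a weight function $L$ we write $L>0$ or $L\geq0$ if this inequality holds on $S$.

\subsection{Reduced products and roots}
A product is \emph{reduced} if the lengths add, and we then write it with dots. If $w=x\cdot u\cdot y$, we call $x$ a prefix, $u$ a factor and $y$ a suffix of $w$. The left and right descent sets of $w$ are $\ld(w)$ and $\rd(w)$. A subset $I\subset S$ is spherical if $W_I$ is finite, and $w_I$ is then the longest element of $W_I$. Let $X_I=\{x\mid \rd(x)\cap I=\emptyset\}$. Every $w$ is uniquely of the form $x\cdot\pi_I(w)$ with $x\in X_I$ and $\pi_I(w)\in W_I$.

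We use the root system with $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. An inversion of $w$ is a positive root $\beta$ with $w\beta<0$. If $p_j\cdots p_1$ is a reduced word for a suffix of $w$, then $p_1\cdots p_{j-1}\alpha_{p_j}$ is an inversion of $w$. By \cite[Proposition 4.5.4]{BB}, the reflections in two roots with $|B(\beta,\gamma)|<1$ generate a finite group, and
\begin{equation}\label{inv}
B(\beta,\gamma)>-1\quad\text{if $\beta,\gamma$ are inversions of the same element.}
\end{equation}

\subsection{Hecke algebras and cells}
We follow \cite{Lus}. Let $\cA=\nZ[v,v^{-1}]$ and $\cA_{<0}=v^{-1}\nZ[v^{-1}]$. The Hecke algebra $\cH$ has standard basis $(T_w)$, with $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$. Its Kazhdan-Lusztig basis consists of the bar-invariant elements $C_w=\sum_y P_{y,w}T_y$ with $P_{w,w}=1$ and $P_{y,w}\in\cA_{<0}$ for $y\neq w$. If $L(s)>0$ then $C_s=T_s+v^{-L(s)}$, and $T_sC_w=v^{L(s)}C_w$ whenever $sw<w$. The trace $\tau$ is given by $\tau(T_xT_y)=\delta_{xy,e}$. The pre-order $\leq_\cL$ is generated by the relations $y\leq_\cL w$ for $C_y$ occurring in an element of $\cH C_w$. Its classes are the left cells. Right and two-sided cells are defined likewise. A \emph{left ideal} of $W$ is a subset closed downwards under $\leq_\cL$.

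In $\cH$, or in a subquotient spanned by Kazhdan-Lusztig basis elements, $\deg m$ is the largest degree of a coefficient of $m$ in that basis. We write $m\equiv m'$ if $\deg(m-m')<0$. Thus $T_w\equiv C_w$, and two congruent bar-invariant elements are equal.

\subsection{Induction of cells}\label{ind}
Let $L>0$, and let $\Gamma$ be a left cell of $W_I$, with cell module $[\Gamma]$ and basis $(c_u)_{u\in\Gamma}$. Put $M=\cH\otimes_{\cH_I}[\Gamma]$. Geck \cite{Ge1} proved that $X_I\Gamma$ is a union of left cells, that $M$ is a subquotient of $\cH$ with basis the images $c_w$ of the $C_w$ ($w\in X_I\Gamma$), and that
$$c_{xu}\in T_x\otimes c_u+\sum_{x'\in X_I,\ x'<x,\ u'\in\Gamma}\cA_{<0}\,T_{x'}\otimes c_{u'}\qquad(x\in X_I,\ u\in\Gamma).$$
So degrees in $M$ can be computed in either basis. If the $c_w$ with $w\in Y$ span a submodule, then $Y$ and $X_I\Gamma-Y$ are unions of left cells.

When $\Gamma=\{d\}$ we write $c_{xd}=E_x\otimes c_d$, with $E_x\in T_x+\sum_{x'\in X_I}\cA_{<0}T_{x'}$. Let $c$ be a bar-invariant element of an $\cH$-module with a compatible involution, on which $\cH_I$ acts as it does on $c_d$. The map $h\otimes c_d\mapsto hc$ commutes with the involutions. Hence
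\begin{equation}\label{E}
\text{the elements $E_xc$ ($x\in X_I$) are bar-invariant and span $\cH c$.}
\end{equation}

\subsection{The $\ba'$-function}
Assume that spherical subsets have at most two elements. If $m_{st}=2k\geq4$, let $d_{s,t}=sts\cdots s$ be the alternating word of length $2k-1$. Let $\cD$ consist of these elements and of all the $w_J$, including $e$ and the generators. To $d\in\cD$ we attach a linear form in $L$:
$$\la_{w_J}(L)=L(w_J),\qquad \la_{d_{s,t}}(L)=kL(s)-(k-1)L(t).$$
For $L\geq0$, possibly with real values, put
$$\ba'(w)=\ba'_L(w)=\max\{\la_d(L)\mid d\in\cD\text{ is a factor of }w\}.$$
This function is invariant under inversion and does not increase on passing to a factor. We call $w$ \emph{$L$-minimal} if all its proper suffixes have smaller $\ba'_L$-value.

The \emph{left-connected components} of a subset of $W$ are its components for the edges $\{w,sw\}$, $s\in S$. For the \emph{connected components} we also allow the edges $\{w,ws\}$.

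\subsection{Dihedral groups}\label{dih}
Let $L>0$ and let $W_J$ be finite of rank at most $2$. Then {\bf P1}--{\bf P15} hold for $W_J$ \cite{Ge2}, and its cells are tabulated in \cite[\S2.8]{Gu}. Lusztig's $\ba$-function on $W_J$ equals $\ba'$, so our $\ba'$ is the function used in \cite{Gu}. The set $\{w_J\}$ is a left cell. So is $\{d_{s,t}\}$ when $L(s)>L(t)$, and $w_J$ is then the only element strictly below it.

\begin{Lem}\label{dihlem}
Let $z,u_1,u_2\in W_J$ and $q\in J$.
\begin{enumerate}
\item We have $\deg P_{e,z}\leq-\ba'(z)$ and $\deg P_{q,z}\leq L(q)-\ba'(z)$. The second inequality is strict if $zq>z$.
\item Let $h_1\equiv T_{u_1}$ and $h_2\equiv T_{u_2}$ in $\cH_J$. The coefficient of $C_z$ in $h_1h_2$ has degree at most $\ba'(z)$, with equality only if $z\sim_\cL u_2$ in $W_J$.
\end{enumerate}
\end{Lem}
\begin{proof}
The first inequality is {\bf P1}. If $zq<z$ then $P_{q,z}=v^{L(q)}P_{e,z}$. If $zq>z$, the coefficients of $C_zC_q$ have degree less than $L(q)$ by \cite[6.4, 6.6]{Lus}, and we apply {\bf P1} and {\bf P4} to $\tau(C_zC_q)=P_{q,z}+v^{-L(q)}P_{e,z}$. Part (2) follows from the definition of $\ba$ and from {\bf P8}.
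\end{proof}

\section{The semicontinuity conjecture}

\subsection{Non-positive parameters}\label{zero}
Changing the sign of $L$ on a conjugacy class of generators does not change the cells \cite[\S2.D]{Bon}. Let $L\geq0$ and $Z=\{s\in S\mid L(s)=0\}$. Let $\tW$ be generated by the possibly infinite set $\tS=\{zsz^{-1}\mid z\in W_Z,\ s\in S-Z\}$. Then $(\tW,\tS)$ is a Coxeter system, $W=W_Z\ltimes\tW$, and the length in $\tW$ counts the letters outside $Z$ \cite{BD,Gal}. The restriction of $L$ is a positive weight function on $\tW$. The left cells of $W$ are the sets $W_Z\Gamma$ with $\Gamma$ a left cell of $\tW$, and its two-sided cells are the sets $W_Z\mathbf{c}W_Z$ with $\mathbf{c}$ a two-sided cell of $\tW$ \cite[\S2.E]{Bon}.

\subsection{The conjecture}
The real weight functions form a vector space with one coordinate for each conjugacy class in $S$. An arrangement of hyperplanes in it is complete if it contains the coordinate hyperplanes. For a facet $\cF$, let $W_\cF$ be generated by the $s\in S$ whose weight vanishes on $\cF$. A chamber is adjacent to $\cF$ if its closure contains $\cF$.

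\begin{conj}[Bonnaf\'e \cite{Bon}; see also {\cite[\S4.4]{Gu}}]\label{SC}
There is a finite complete rational arrangement with the following properties.
\begin{enumerate}
\item[{\bf S1}.] The left and the two-sided cells depend only on the facet containing $L$.
\item[{\bf S2}.] For each facet $\cF$, the relation $\sim_\cL$ (respectively $\sim_\cLR$) of $\cF$ is the equivalence relation generated by the corresponding relations of the adjacent chambers and by left (respectively two-sided) translation by $W_\cF$.
\end{enumerate}
\end{conj}

\section{Main results}

\subsection{A counterexample at equal parameters}

\begin{Th}\label{four}
Suppose that $S$ contains elements $t,s_1,s_2,r$ with
$$m_{ts_1}=4,\quad m_{s_1s_2}=3,\quad m_{ts_2}=2,\quad m_{rs_1}=4,\quad m_{rs_2}=3,\quad m_{rt}=\infty,$$
and that $t$ is not conjugate to $s_1$ (this is automatic if $|S|=4$). Put $I=\{t,s_1,s_2\}$, $J=\{r,s_1\}$, $u=w_Its_1t$ and $w=rs_1ru$. The set $Y=X_Jw$ contains $w$ but not $u$, and the following hold.
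\begin{enumerate}
\item If $L>0$, $L(t)<2L(s_1)$ and $L(t)\neq L(s_1)$, then $Y$ is a union of left cells.
\item If $L=\ell$, then $u$ and $w$ lie in the same left cell.
\end{enumerate}
Consequently Conjecture \ref{SC} is false for $W$.
\end{Th}

With $|S|=4$ this also refutes the version for two positive parameters, \cite[Conjecture 0]{Bon}.

\subsection{Polygon groups}
Call $W$ \emph{triangle-free} if no three distinct generators have pairwise finite labels. A \emph{hyperbolic triangle group} has rank $3$ and finite labels $p,q,n$ with $1/p+1/q+1/n<1$. Let $\cP$ be the class formed by these two kinds of groups. It contains the reflection group of every hyperbolic Coxeter polygon, since two sides have a finite label only if they meet at a vertex. For $W\in\cP$, spherical subsets have at most two elements.

\begin{Th}\label{cells}
Let $W\in\cP$ and $L\geq0$. The two-sided cells are the connected components of the fibres of $\ba'_L$, and the left cells are their left-connected components. Each left cell contains exactly one $L$-minimal element.
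\end{Th}

A \emph{resonance} is a quadruple $(r,s,s',z)$ of generators such that $r\neq s$, the elements $r,s,s'$ are conjugate, $z$ is not conjugate to them, and
$$m_{s'z}=2m_{rs}<\infty.$$
We allow $s'\in\{r,s\}$.

\begin{Th}\label{class}
Let $W\in\cP$.
\begin{enumerate}
\item There is a finite complete rational arrangement satisfying {\bf S1}, for which every left cell of a facet is a union of left cells of each adjacent chamber. It satisfies {\bf S2} for two-sided cells on all facets, and for left cells on all facets where no parameter vanishes.
\item Conjecture \ref{SC} holds for $W$ if and only if $W$ has no resonance.
\end{enumerate}
\end{Th}

\begin{Cor}\label{three}
Let $W$ be infinite of rank $3$. Conjecture \ref{SC} fails for $W$ if and only if the labels are $k,2k,n$, where $k\geq3$ is odd, $n$ is even or infinite, and $(k,n)\neq(3,2)$.
\end{Cor}
\begin{proof}
In rank $3$, a resonance exists exactly when the labels are $k,2k,n$ with $k$ odd and $n$ even or infinite. If $W\notin\cP$, it has type $\tilde A_2$, $\tilde B_2$ or $\tilde G_2$. The conjecture is trivial in the first case and is proved in \cite{Gu} in the other two. The pair $(3,2)$ gives $\tilde G_2$.
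\end{proof}

\begin{Rem}
By Theorem \ref{class}(1) and \cite{Gu}, no infinite group of rank less than $4$ gives a counterexample with positive parameters. At the end of \cite[\S5]{Gu}, Guilhot asks whether semicontinuity for an arbitrary infinite Coxeter group follows from his description of the cells, together with {\bf P1}--{\bf P15} and semicontinuity for the finite parabolic subgroups. Theorem \ref{cells} and Corollary \ref{three} show that it does not. We do not decide whether {\bf S1}, or {\bf S2} for two-sided cells, holds for all Coxeter groups.
\end{Rem}

\section{Proof of Theorem \ref{four}}

\subsection{A criterion for unions of left cells}
Let $L>0$ and let $I,J$ be spherical. Let $u\in W_I$ satisfy $I\cap J\subset\ld(u)$, let $\Gamma$ be its left cell in $W_I$, and let $M$ be as in \S\ref{ind}. The set $G=W_J\cap X_I$ has longest element $g=w_Jw_{I\cap J}$. Put $w=g\cdot u$. For $x\in X_J$ and $f\in G$ put $m(x,f)=v^{L(f)-L(g)}T_{xf}\otimes c_u$, so that
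\begin{equation}\label{degm}
\deg m(x,f)=L(f)-L(g)+\deg(T_hc_u),\qquad h=\pi_I(xf).
\end{equation}
Since $x\in X_J$, the element $h$ has no right descent in $I\cap J$.

\begin{Lem}\label{crit}
\begin{enumerate}
\item We have $T_xc_w=\sum_{f\in G}m(x,f)$ for all $x\in X_J$.
\item Let $\Omega$ be a left ideal of $W$, possibly empty, and let $M_\Omega$ be spanned by the $c_y$ with $y\in\Omega\cap X_I\Gamma$. Suppose that, for all $x\in X_J$, we have $xg\in X_I$ and $m(x,f)\equiv0$ in $M/M_\Omega$ for $f\neq g$. Then $X_Jw-\Omega$ is a union of left cells, and it does not contain $u$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\theta=\sum_{f\in G}v^{L(f)-L(g)}T_f$. Then $C_{w_J}=\theta C_{w_{I\cap J}}$, and $C_{w_{I\cap J}}$ acts on $c_u$ by a non-zero bar-invariant scalar. So $\theta\otimes c_u$ is bar-invariant. It is congruent to $T_g\otimes c_u$, hence equal to $c_w$. This gives (1).

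In (2) we get $T_xc_w\equiv c_{xw}$ in $M/M_\Omega$. Since $J\subset\ld(w)$, we can apply \eqref{E} to $c_w$ and the cell $\{w_J\}$ of $W_J$. It gives $E_xc_w=c_{xw}$ in $M/M_\Omega$, and these elements span a submodule. Finally $xw=(xg)\cdot u$ with $xg\neq e$, provided $g\neq e$, which we assume here and which holds in all our applications.
\end{proof}

\subsection{A left cell in type $B_3$}
We return to the notation of Theorem \ref{four}. Put $a=L(s_1)=L(s_2)=L(r)$, $b=L(t)$ and $\zeta=v^{a-b}+v^{b-a}$. The element $w_I$ is central in $W_I$. The elements
$$u_1=u=w_Its_1t,\qquad u_2=w_Is_1t,\qquad u_3=w_Is_2s_1t,\qquad u_4=w_It$$
have left descent sets $\{s_1,s_2\}$, $\{t,s_2\}$, $\{t,s_1\}$ and $\{s_1,s_2\}$. Write $c_i=c_{u_i}$.

\begin{Lem}\label{B3}
The left cell $\Gamma$ of $u$ in $W_I$ and its module are as follows.
\begin{enumerate}
\item If $a<b<2a$, then $\Gamma=\{u_1\}$ and $C_tc_1=0$.
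\item If $0<b<a$, then $\Gamma=\{u_1,u_2,u_3\}$, $C_tc_1=C_{s_2}c_3=c_2$ and $C_{s_1}c_2=\zeta c_1+c_3$.
\item If $b=a$, then $\Gamma=\{u_1,u_2,u_3,u_4\}$, $C_tc_1=C_tc_4=C_{s_2}c_3=c_2$ and $C_{s_1}c_2=c_1+c_3+c_4$.
\end{enumerate}
\end{Lem}
\begin{proof}
Multiplication by $w_I$ permutes the left cells. If $pz<z$ and $py>y$, the coefficient of $C_{w_Iy}$ in $C_pC_{w_Iz}$ is $(-1)^{\ell(y)+\ell(z)+1}$ times that of $C_z$ in $C_pC_y$ \cite[11.6, 11.7]{Lus}. So it suffices to find the left cell of $ts_1t$ and its module.

If $b=a$, this cell is $\{t,s_1t,ts_1t,s_2s_1t\}$, the set of elements whose reduced word is unique and ends in $t$ \cite[3.8]{Lus83}. The $\mu$-coefficient is $1$ between $s_1t$ and each other element, and the others vanish by parity. This gives (3).

If $b\neq a$, let $\Gamma'$ be the left cell of $ts_1t$ in $W_K$, where $K=\{t,s_1\}$, and let $M'$ be the induced $\cH_I$-module. The set $X_K\cap W_I$ consists of the six suffixes of $s_2s_1ts_1s_2$.

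For $a<b<2a$ we have $\Gamma'=\{ts_1t\}$. Thus $M'$ maps onto the rank one module with $T_t=v^b$ and $T_{s_i}=-v^{-a}$, compatibly with the involutions. The five non-trivial suffixes act with the negative degrees $-a$, $-2a$, $b-2a$, $b-3a$, $b-4a$. So every Kazhdan-Lusztig basis element of $M'$ except $c_{ts_1t}$ maps to zero. This gives (1).

For $b<a$ we have $\Gamma'=\{ts_1t,s_1t\}$. Consider the reflection representation of $\cH_I$. It has a bar-invariant basis $e_0,e_1,e_2$ with $T_te_0=v^be_0$, $T_{s_i}e_i=v^ae_i$ and
$$C_te_1=e_0,\quad C_{s_1}e_0=\zeta e_1,\quad C_{s_1}e_2=e_1,\quad C_{s_2}e_1=e_2,\quad C_te_2=C_{s_2}e_0=0.$$
By the dihedral formulas of \cite[Chapter 7]{Lus}, $M'$ maps to it with $c_{ts_1t}\mapsto e_0$ and $c_{s_1t}\mapsto e_1$. The five non-trivial suffixes send $e_0$ to
$$-v^{-a}e_0,\quad v^{-2a}e_0-v^{-a}\zeta e_1,\quad v^{-a-b}\zeta e_1-v^{-b}e_0,\quad v^{-a-b}e_0,\quad -v^{-2a-b}e_0,$$
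and $e_1$ to
$$e_2-v^{-a}e_1,\quad -v^{-a}e_2,\quad v^{-a-b}e_2,\quad v^{-a-b}(e_1-v^{-a}e_2),\quad -v^{-2a-b}e_1.$$
All of these have negative degree except $e_2-v^{-a}e_1$. Hence $c_{s_2s_1t}\mapsto e_2$, and the nine remaining basis elements map to zero. So $\{ts_1t,s_1t,s_2s_1t\}$ is a left cell with the displayed module, which gives (2).
\end{proof}

\begin{Lem}\label{B3deg}
If $0<b<2a$ and $b\neq a$, then $\deg(T_hc_1)<3a$ for all $h\in W_I$ with $hs_1>h$. If $a=b=1$, then $T_{s_2s_1ts_1s_2}c_1=v^3c_4-vc_3$.
\end{Lem}
\begin{proof}
Write $h=x\cdot h'$ with $x\in X_{\{s_1,s_2\}}$ and $h'\in\{e,s_2,s_1s_2\}$. As $T_{h'}c_1=v^{L(h')}c_1$, we need $\deg(T_xc_1)<a$. This is clear for $x=e$. For the other seven values of $x$, Lemma \ref{B3} gives the following table.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}\hline
x&\deg(T_xc_1)\text{ if }b>a&T_xc_1\text{ if }b<a\\ \hline
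t&-b&c_2-v^{-b}c_1\\
s_1t&a-b&v^{b-a}c_1-v^{-a}c_2+c_3\\
s_2s_1t&2a-b&v^bc_1-v^{-a}c_3\\
ts_1t&a-2b&v^bc_3-v^{-a}c_1\\
ts_2s_1t&2a-2b&v^bc_2-c_1-v^{b-a}c_3\\
s_1ts_2s_1t&3a-2b&v^{2b-a}c_1-v^{b-a}c_2\\
ts_1ts_2s_1t&3a-3b&-v^{b-a}c_1\\ \hline
\end{array}$$
In both cases the largest degree is $a-|a-b|$. If $a=b=1$, then $T_{s_1t}c_1=c_3+c_4-v^{-1}c_2$, and so $T_{s_2s_1t}c_1=vc_4-v^{-1}c_3$.
\end{proof}

\subsection{End of the proof}
Here $G=\{e,r,s_1r,rs_1r\}$ and $L(g)=3a$. Let $x\in X_J$, $f\in G-\{e\}$ and $h=\pi_I(xf)$. Then $\alpha_r$ is an inversion of $xf$, so $t\notin\rd(h)$ by \eqref{inv}. Also $s_1\notin\rd(h)$. If $\ell(h)\geq2$, then $h$ must therefore have the suffix $s_1s_2$. But
$$B(\alpha_r,s_2\alpha_{s_1})=B(r\alpha_{s_1},\alpha_{s_2})=-\tfrac12(1+\sqrt2)<-1.$$
By \eqref{inv} we get $h\in\{e,s_2\}$, and $h=e$ if $\ell(f)\geq2$. So $xg\in X_I$, and $m(x,r)\equiv m(x,s_1r)\equiv0$ by \eqref{degm}. Lemma \ref{crit}(1) becomes
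$$T_xc_w\equiv c_{xw}+v^{-3a}T_x\otimes c_u.$$

Under the hypotheses of (1), the last term has negative degree by Lemma \ref{B3deg}. So (1) follows from Lemma \ref{crit}(2) with $\Omega=\emptyset$.

For $L=\ell$, take $x=s_2s_1ts_1s_2$. Then $T_xc_w\equiv c_{xw}+c_{u_4}$, so $u_4\leq_\cL w\leq_\cL u\sim_\cL u_4$. This proves (2).

Suppose that an arrangement satisfies Conjecture \ref{SC}, and let $\cF$ be the facet of $\ell$. Then $W_\cF$ is trivial, and every adjacent chamber contains a weight function as in (1). By {\bf S2}, the set $Y$ is a union of left cells for $\ell$. This contradicts (2).\qed

\section{Proof of Theorem \ref{cells}}
In \S\S\ref{red}--\ref{pos} the group $W$ is triangle-free, $S$ may be infinite, $L>0$, and $\ba'$ is assumed to be bounded.

\subsection{Reduced products}\label{red}

\begin{Lem}\label{tri}
Three reflections whose pairwise products have finite order lie in a finite parabolic subgroup, of rank at most $2$.
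\end{Lem}
\begin{proof}
The group they generate has a fixed point in every tree on which it acts \cite[I.6.5]{Serre}. Choose $K\subset S$ of least cardinality such that this group is conjugate into $W_K$. If $m_{pq}=\infty$ for some $p,q\in K$, then $W_K$ is an amalgam of $W_{K-\{p\}}$ and $W_{K-\{q\}}$, which contradicts the choice of $K$. So the labels in $K$ are finite, and $|K|\leq2$.
\end{proof}

\begin{Lem}\label{add}
Let $J=\{s,t\}$ be spherical, $x\in X_J$, $y\in X_J^{-1}$ and $u,u'\in W_J$.
\begin{enumerate}
\item If $\ell(u)\geq2$, the product $xuy$ is reduced. In particular $\rd(xu)\subset J$ and $\ld(uy)\subset J$.
\item If $u\sim_\cL u'$ in $W_J$, then $\ba'(uy)=\ba'(u'y)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Write $u=u_1\cdot u_2$ with, say, $\rd(u_1)=\{s\}$ and $\ld(u_2)=\{t\}$. If $xuy$ is not reduced, then $w_1=xu_1$ and $w_2=(u_2y)^{-1}$ have a common inversion $\beta$. It is not a root of $W_J$, because $u_1u_2$ is reduced. Now $\alpha_s,\beta$ are inversions of $w_1$, and $\alpha_s,s\beta$ are inversions of $w_2s$. So $|B(\alpha_s,\beta)|<1$ by \eqref{inv}, and likewise $|B(\alpha_t,\beta)|<1$. By Lemma \ref{tri}, $\beta$ lies in the span of $\alpha_s$ and $\alpha_t$. Hence it is a root of $W_J$, a contradiction.

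(2) We may assume $u\neq e$. We claim that a factor $d\in\cD$ of $uy$ is a factor of $u$, or of $py$ for some $p\in\rd(u)$. This suffices, as $\ba'(u)$ and $\rd(u)$ depend only on the left cell of $u$.

The claim is trivial if $\ell(u)=1$. Let $\ell(u)\geq2$ and $uy=x_1\cdot d\cdot y_1$. If $x_1\neq e$, a left descent $q$ of $x_1$ lies in $\ld(u)$ by (1), and we apply induction to $qu$. If $x_1=e$ and $d\in W_J$, then $d$ is a prefix of $u$. In the remaining case $\ld(d)\subset J$ forces $d=d_{p,q}$ with $p\in J$ and $q\notin J$. Then $puy$ has the prefix $pd\in W_{\{p,q\}}$, of length at least $2$. So $\ld(puy)\subset\{p,q\}$ by (1). But $pu$ has a left descent in $J-\{p\}$, a contradiction.
\end{proof}

\begin{Lem}\label{loc}
Let $p\in S$, $xp>x$ and $py>y$, and suppose that $xpy$ is not reduced. There is a spherical set $K=\{p,q\}$ such that, if $x=x'\cdot u_1$ and $y=u_2\cdot y'$ with $x'\in X_K$, $y'\in X_K^{-1}$ and $u_1,u_2\in W_K$, then $u_1pu_2$ is not reduced.
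\end{Lem}
\begin{proof}
Some $q\in\rd(x)\cup\ld(y)$ has $m_{pq}<\infty$. Otherwise no sequence of braid moves on the word $xpy$ could involve the middle letter, and the word would be reduced by Tits' theorem. If $u_1pu_2$ were reduced for this $q$, it would have length at least $2$, contrary to Lemma \ref{add}(1).
\end{proof}

\subsection{A degree estimate}
For $N\geq0$, let $\cH_{>N}$ and $\cH_{\geq N}$ be spanned by the $C_w$ with $\ba'(w)>N$ and $\ba'(w)\geq N$. Let $\deg_N$ denote the degree in $\cH/\cH_{>N}$.

\begin{Prop}\label{est}
Assume that $\cH_{>N}$ is a two-sided ideal. Let $J$ be spherical, $x\in X_J$, $y\in X_J^{-1}$ and $z\in W_J$. Then
$$\deg_N(T_xC_zT_y)\leq N-\ba'(z),$$
and the inequality is strict if $\ba'(zy)<N$.
\end{Prop}
\begin{proof}
We use induction on $\ell(x)+\ell(z)+\ell(y)$. If $\ba'(z)>N$ the element lies in $\cH_{>N}$. So assume $\ba'(z)\leq N$. Then any term of degree at most $0$ satisfies the required bound, including its strict form.

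\emph{Case $\ell(z)\geq2$.} By Lemma \ref{add}(1),
\begin{equation}\label{exp}
T_xC_zT_y=\sum_{\ell(u)\geq2}P_{u,z}T_{xuy}+\sum_{q\in J}P_{q,z}\,T_xC_qT_y+\gamma\,T_xT_y,
\end{equation}
where $\gamma=P_{e,z}-\sum_qv^{-L(q)}P_{q,z}$. Lemma \ref{dihlem}(1) gives $\deg\gamma\leq-\ba'(z)$, and together with induction it bounds every term. For strictness, note that $y$ is a suffix of $zy$, and that either $qy$ is a suffix of $zy$ or the bound on $P_{q,z}$ is strict.

\emph{Case $z=p\in S$.} If $xpy$ is reduced, the element is $T_{xpy}+v^{-L(p)}T_xT_y$ and induction applies. Otherwise take $K,x',u_1,u_2,y'$ as in Lemma \ref{loc}, and write $T_{u_1}C_pT_{u_2}=\sum_{z'\in W_K}b_{z'}C_{z'}$. Only elements with $\ell(z')\leq\ell(u_1)+\ell(u_2)$ occur. We have
$$(v^{L(p)}+v^{-L(p)})\,T_{u_1}C_pT_{u_2}=(T_{u_1}C_p)(C_pT_{u_2}),$$
and the two factors on the right are congruent to $T_{u_1p}$ and $T_{pu_2}$. By Lemma \ref{dihlem}(2), $\deg b_{z'}\leq\ba'(z')-L(p)$, with equality only if $z'\sim_\cL pu_2$. In that case $\ba'(z'y')=\ba'(py)$ by Lemma \ref{add}(2). Now apply induction to each $T_{x'}C_{z'}T_{y'}$.

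\emph{Case $z=e$.} We may assume that $xy$ is not reduced. Then $y=y_1\cdot p\cdot y_2$ with $p\in S$ and $x\cdot y_1=x'\cdot p$ for some $x'$. Hence
$$T_xT_y=(v^{L(p)}-v^{-L(p)})\,T_{x'}C_pT_{y_2}+v^{-2L(p)}\,T_{x'}T_{y_2}.$$
Induction applies to both terms, and $py_2$ is a suffix of $y$.
\end{proof}

\subsection{Positive parameters}\label{pos}
For an $L$-minimal element $w$, let $\Gamma_w$ be the set of elements which have $w$ as a suffix and have the same $\ba'$-value as $w$. These sets cover $W$.

\begin{Prop}\label{main}
\begin{enumerate}
\item If $x\leq_\cLR y$, then $\ba'(x)\geq\ba'(y)$.
\item If $x\leq_\cL y$ and $\ba'(x)=\ba'(y)$, then $x\sim_\cL y$.
\item The left cells are the sets $\Gamma_w$.
\end{enumerate}
\end{Prop}
\begin{proof}
We prove the following statements by descending induction on $N$. They are empty for large $N$, and together they imply the proposition.
\begin{enumerate}
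\item[(A)] $\cH_{\geq N}$ is a two-sided ideal.
\item[(B)] $\deg\tau(C_z)\leq-N$ whenever $\ba'(z)=N$.
\item[(C)] If $w$ is $L$-minimal and $\ba'(w)=N$, then $\Gamma_w$ is a left cell, and it spans a left ideal of $Q=\cH/\cH_{>N}$.
\end{enumerate}
Assume them for all larger integers, and fix $w$ as in (C). Let $d\in\cD$ be a shortest factor of $w$ with $\la_d(L)=N$, and let $J$ be its support. If $d=d_{s,t}$, then $L(s)>L(t)$, since otherwise $s$ would be a shorter choice. By minimality, $w=d\cdot y$. We have $y\in X_J^{-1}$, because $w_J$ is not a factor of $w$ unless $d=w_J$. For the same reason $\Gamma_w\subset Uw$, where $U=\{x\in X_J\mid\ba'(xd)=N\}$.

\emph{Step 1.} By \S\ref{dih}, $\cH_J$ acts on the image of $C_d$ in $Q$ through the module $[\{d\}]$. By \eqref{E}, $E_xC_d=C_{xd}$ in $Q$ for $x\in X_J$. Symmetrically $C_dF_y=C_w$ in $Q$, where $F_y$ is the image of $E_{y^{-1}}$ under $T_z\mapsto T_{z^{-1}}$. By \eqref{E} again, the elements $E_xC_w=C_{xd}F_y$ of $Q$ are bar-invariant and span $QC_w$. They vanish if $x\notin U$. We claim that
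\begin{equation}\label{fac}
xw=x\cdot w\quad\text{and}\quad E_xC_dF_y=C_{xw}\text{ in }Q\qquad(x\in U).
\end{equation}
Proposition \ref{est} gives $E_xC_dF_y\equiv T_xC_dT_y$ in $Q$. So it suffices to show that $xdy$ is reduced and that $T_xC_dT_y\equiv T_{xdy}$. If $d=e$, then $w=e$ and this is clear.

If $\ell(d)\geq2$, use Lemma \ref{add}(1) and \eqref{exp} with $z=d$. The element $y$, and the elements $qy$ with $dq<d$, are proper suffixes of $w$. So the strict bounds in Proposition \ref{est} and Lemma \ref{dihlem}(1) show that every term except $T_{xdy}$ has negative degree.

If $d=p\in S$, suppose that $xpy$ is not reduced, and apply Lemma \ref{loc}. We have $u_1p\neq w_K$, as $L(w_K)>N=\ba'(xp)$. The alternating word $u_1pu_2$ is longer than $w_K$, so $\ell(u_2)\geq2$. Then $p$ is a factor of $y$, contrary to minimality. Thus $xpy$ is reduced, and $v^{-L(p)}T_xT_y\equiv0$ by Proposition \ref{est}. This proves \eqref{fac}.

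It follows that $QC_w$ is spanned by the $C_z$ with $z\in\Gamma_w$. Hence $\cH_{\geq N}$ is a left ideal. As $\ba'$ is invariant under inversion, (A) holds.

\emph{Step 2.} Let $xw\in\Gamma_w$. In $\cH$ we have
$$E_xC_dF_y=C_{xw}+\sum_{\ba'(z)>N}b_zC_z.$$
Proposition \ref{est}, applied with $\ba'(z)$ in place of $N$, gives $\deg b_z<\ba'(z)-N$. So the trace of the sum has degree less than $-N$, by induction. For $x'\in X_J$ and $y'\in X_J^{-1}$ we have $\tau(T_{x'}C_dT_{y'})=\delta_{x'y',e}P_{e,d}$. Therefore $\deg\tau(C_{xw})\leq-N$, and the inequality is strict unless $xy=e$. This proves (B).

\emph{Step 3.} The element $d$ is itself $L$-minimal, so Steps 1 and 2 apply to it. For $x\in U$ we can thus write
$$C_{(xd)^{-1}}C_{xd}=\sum_{x'\in U}h_{x'}C_{x'd}+\sum_{\ba'(z)>N}h'_zC_z.$$
Proposition \ref{est} gives $\deg h_{x'}\leq N$ and $\deg h'_z<\ba'(z)$. The trace of the left side lies in $1+\cA_{<0}$. On the right, by Step 2 and induction, every term except $h_eC_d$ has a trace of negative degree. So $h_e\neq0$. Multiplying by $F_y$ in $Q$ and using \eqref{fac}, we see that $C_w$ occurs in $C_{(xd)^{-1}}C_{xw}$. Hence $w\leq_\cL xw\leq_\cL w$. With Step 1 this proves (C).
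\end{proof}

The same three statements hold for hyperbolic triangle groups with $L>0$. Indeed Xie \cite{Xie} and Gao and Xie \cite{GX} prove that {\bf P1}--{\bf P15} hold for these groups, that $\ba=\ba'$, and that the right cells are the sets $\Gamma_w^{-1}$ (written $bdU_d$ there).

The three statements imply Theorem \ref{cells} for $L>0$. The set $\Gamma_w$ is left-connected, and $w$ is its only $L$-minimal element. If $z\in\Gamma_w$ and $sz>z$ has the same $\ba'$-value, then $sz\in\Gamma_w$. So the $\Gamma_w$ are the left-connected components of the fibres. By (1) and (2), the relation $\sim_\cLR$ is generated by the left and right cells.

\subsection{Parameters equal to zero}\label{zeroproof}
Now let $W\in\cP$ and $L\geq0$, and use the notation of \S\ref{zero}.

Every finite standard parabolic subgroup of $\tW$ is $W_Z$-conjugate into $\tW\cap W_J$ for some spherical $J$. To see this, average a point of the open fundamental chamber of $W$ over the subgroup. The resulting fixed point is interior to the Tits cone, and no positive root of $\tW$ is negative on it. So it has finite stabilizer and lies in a $W_Z$-translate of the closed fundamental chamber.

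The group $\tW\cap W_J$ is generated by $\tS\cap W_J$. This set is $J-Z$, except when $J=\{s,z\}$ with $s\notin Z$, $z\in Z$ and $m_{sz}=2k\geq4$. In that case it is $\{s,zsz\}$, with label $k$. So the function $\tilde\ba'$ of $\tW$ is bounded, and spherical subsets of $\tS$ have at most two elements. If $W$ is triangle-free, so is $\tW$, by Lemma \ref{tri}. If $W$ is a hyperbolic triangle group, then $\tW$ is the reflection group of a convex polygon, possibly with infinitely many sides. It is thus triangle-free or a hyperbolic triangle group. In all cases the conclusion of Theorem \ref{cells} holds for $\tW$.

Call $w=xuy$ an \emph{$L$-factorization} if $u$ lies in a finite $W_J$ and $L(w)=L(x)+L(u)+L(y)$.

\begin{Lem}\label{del}
Given an $L$-factorization $w=xuy$, there is a reduced one $w=x'\cdot u'\cdot y'$ with $L(x')=L(x)$ and $\ba'_L(u')=\ba'_L(u)$.
\end{Lem}
\begin{proof}
If the product is not reduced, delete two letters by the deletion condition. Every word for $w$ has total weight at least $L(w)$. So both letters lie in $Z$, and $L(x),L(u),L(y)$ are unchanged. If $u$ changes then $J$ meets $Z$, and on such a group $W_J$ the value $\ba'_L(u)$ depends only on $L(u)$. Repeat until the product is reduced.
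\end{proof}

Thus $\ba'_L(w)$ is the maximum of $\ba'_L(u)$ over all $L$-factorizations of $w$. In particular $\ba'_L$ is invariant under left and right translation by $W_Z$. On $\tW\cap W_J$ it agrees with $\tilde\ba'$, by inspection. Moving elements of $W_Z$ across the factors turns $L$-factorizations of $\tilde w\in\tW$ into reduced factorizations in $\tW$ with middle term in a finite standard parabolic subgroup, and conversely. Hence
$$\ba'_L(z\tilde w)=\tilde\ba'(\tilde w)\qquad(z\in W_Z,\ \tilde w\in\tW).$$

Left multiplication of $z\tilde w$ by $s\in S$ fixes $\tilde w$ if $s\in Z$, and otherwise multiplies it by $z^{-1}sz\in\tS$. So the left-connected components of the fibres of $\ba'_L$ are the sets $W_Z\Gamma$, with $\Gamma$ a left cell of $\tW$. These are the left cells of $W$. The two-sided cells $W_Z\mathbf{c}W_Z$ are generated by the left and right cells, so they are the connected components.

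Finally, a shortest element of a left cell is $L$-minimal. Conversely, let $w=z\tilde w$ be $L$-minimal. It has no left descent in $Z$, so it is the shortest element of $W_Z\tilde w$. If $\tilde w$ were not minimal in $\tW$, there would be an $L$-factorization $w=xuy$ with $L(x)>0$ and $\ba'_L(u)=\ba'_L(w)$. Lemma \ref{del} would then contradict the minimality of $w$. So $\tilde w$, and hence $w$, is determined by the left cell.\qed

\section{Proof of Theorem \ref{class}}

\subsection{The arrangement}
Let $\fH$ consist of the hyperplanes $\la_d=\la_{d'}$, for distinct forms $\la_d,\la_{d'}$, and of their images under sign changes of the coordinates. It is finite, rational and complete. By \S\ref{zero} it suffices to consider facets $\cF$ on which $L\geq0$, and adjacent chambers on which $L>0$. We call the points of these chambers \emph{nearby}. Fix a weight function $L_0\in\cF$, with zero set $Z$.

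The order of the numbers $\la_d(L)$ is constant on a facet. Hence so is the partition of $W$ into fibres of $\ba'_L$, and Theorem \ref{cells} gives {\bf S1}. For nearby $L$, continuity shows that each fibre of $\ba'_L$ lies in a fibre of $\ba'_{L_0}$. So each cell for $L_0$ is a union of cells for $L$. It is also stable under the appropriate translations by $W_Z$.

Let $\approx_\cL$ and $\approx_\cLR$ be the equivalence relations generated as in {\bf S2}. It remains to decide when each cell for $L_0$ is a single class.

\subsection{Left cells}

\begin{Lem}\label{short}
Let $w$ be a shortest element of its $\approx_\cL$-class, and put $N=\ba'_{L_0}(w)$. Suppose that $w$ is not $L_0$-minimal. Then $\ld(w)=J=\{r,s\}$ has two elements, and $\ba'_L(w)=L(w_J)$ for all nearby $L$. Moreover, if $d\in\cD$ is a factor of a proper suffix of $w$ and $\la_d(L_0)=N$, then $d=d_{s',z}$ for a resonance $(r,s,s',z)$ with $z\in Z$.
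\end{Lem}
\begin{proof}
The element $w\neq e$ has no left descent in $Z$, so $N>0$. By Theorem \ref{cells} it is $L$-minimal for all nearby $L$. An element $d$ as in the statement exists, by assumption. For nearby $L$, choose a factor $d_L\in\cD$ of $w$ which attains $\ba'_L(w)$. Then
\begin{equation}\label{dom}
\la_{d_L}(L)>\la_d(L)\quad\text{and}\quad\la_{d_L}(L_0)=\la_d(L_0)=N.
\end{equation}
By minimality, $d_L$ is a prefix of $w$. Also $\ld(d_L)=\ld(w)$. Indeed, if $p\in\ld(w)-\ld(d_L)$, the exchange condition shows that $d_L$ is a prefix of $pw$.

Suppose first that $\ld(w)=\{s\}$. Then $d_L$ is $s$ or some $d_{s,t}$. So the set $\Lambda$ of the forms $\la_{d_L}$ consists of forms $L(s)+j(L(s)-L(t))$, $j\geq0$, with value $N$ at $L_0$. Take $d$ as short as possible. We shall find a vector $\nu$ such that $L_0+\epsilon\nu\geq0$ for small $\epsilon>0$, and $\la_d(\nu)>\la(\nu)$ for all $\la\in\Lambda-\{\la_d\}$. A nearby $L$ close to $L_0+\epsilon\nu$ then contradicts \eqref{dom}.
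\begin{itemize}
\item If the coefficient of $L(s)$ in $\la_d$ is not positive, let $\nu$ be minus the basis vector of $s$.
\item If $\la_d$ has a positive coefficient on another coordinate, let $\nu$ be the basis vector of that coordinate.
\item Otherwise $\la_d$ is a multiple of $L(s)$, or it is $L(s)+j(L(s)-L(t))$ with $j\geq1$. In the second case $L_0(s)>L_0(t)$, by the choice of $d$. In both cases, comparing values at $L_0$ shows that no other member of $\Lambda$ involves only the coordinates occurring in $\la_d$. Let $\nu$ be the sum of the remaining basis vectors.
\end{itemize}

So $\ld(w)=J=\{r,s\}$, and $d_L=w_J$ for all nearby $L$. By \eqref{dom}, for any $d$ as in the statement, $\la_{w_J}-\la_d$ is a non-zero combination of the coordinates in $Z$ with non-negative coefficients. These coordinates do not occur in $\la_{w_J}$. Hence $d=d_{s',z}$ with $z\in Z$, and $s'\notin Z$ because $N>0$. If $m_{s'z}=2k$, then $L(w_J)=kL(s')$ identically in $L$. So $r,s,s'$ are conjugate and $m_{rs}=k$.
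\end{proof}

Suppose that $Z=\emptyset$ or that $W$ has no resonance. By the lemma, every $\approx_\cL$-class contains an $L_0$-minimal element. A left cell for $L_0$ contains only one such element, so it is a single class. This proves {\bf S2} for left cells in these two cases.

\subsection{Two-sided cells}\label{two}
To a resonance $(r,s,s',z)$ we attach
$$k=m_{rs},\quad J=\{r,s\},\quad I=\{s',z\},\quad u=d_{s',z},\quad g=w_Jw_{I\cap J},\quad w^\circ=g\cdot u.$$
Then $w_J$ is a prefix of $w^\circ$, and $w^\circ z=g\cdot w_I$.

\begin{Lem}\label{val}
If $0\leq L(z)\leq L(s)$, then $\ba'_L(w^\circ)=L(w_J)=kL(s)$ and $\ba'_L(w^\circ z)=L(w_I)$.
\end{Lem}
\begin{proof}
Let $p\in J-I$ and $q\in I-J$ be non-commuting. In the reduced word $g\cdot w_I$ every $p$ precedes every $q$, and braid moves preserve this property. So a factor $d\in\cD$ of $w^\circ z$ lies in $W_I$ or in $W_J$, or is a product of two commuting generators. In the last case $\la_d(L)\leq2L(s)\leq kL(s)$. Finally $w_I$ is not a factor of $w^\circ$, whose reduced words contain $z$ only $k-1$ times.
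\end{proof}

Fix a nearby $L$ close to the ray through $L_0$. By Theorem \ref{cells}, an element lies in the same two-sided cell for $L$ as any factor in $\cD$ which attains its $\ba'_L$-value. So if $z\in Z$ and $s\notin Z$, the lemma gives
\begin{equation}\label{link}
w_J\approx_\cLR w^\circ\approx_\cLR w^\circ z\approx_\cLR w_I=uz\approx_\cLR u.
\end{equation}

Now let $w_1$ be the $L_0$-minimal element of a left cell for $L_0$. Let $w\neq w_1$ be a shortest element of a $\approx_\cL$-class in this cell. Then $w_1$ is a proper suffix of $w$. By Lemma \ref{short}, $w\approx_\cLR w_J$ and $w_1\approx_\cLR d_{s',z}$ for a resonance with $z\in Z$ and $s\notin Z$. So $w\approx_\cLR w_1$ by \eqref{link}.

Thus every left cell for $L_0$ lies in a single $\approx_\cLR$-class. By inversion so does every right cell, and hence every two-sided cell. This proves part (1) of Theorem \ref{class}, and the ``if'' direction of part (2).

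\subsection{Resonances give counterexamples}
Let $(r,s,s',z)$ be a resonance, with the notation of \S\ref{two}. If $k=2$, $s'\notin J$ and $s'$ commutes with an element of $J$, replace $J$ by this commuting pair. Let $L_0$ be $1$ on the conjugacy class of $s$ and $0$ on the set $Z$ of all other generators. By Lemma \ref{val}, $\ba'_{L_0}(w^\circ)=k=\ba'_{L_0}(u)$. As $u$ is a suffix of $w^\circ$, these elements lie in the same left cell for $L_0$.

We shall find a $W_Z$-stable set $Y$, containing $w^\circ$ but not $u$, which is a union of left cells for all $L>0$ with $L/L(s)$ close enough to $L_0$. Whatever the arrangement, every chamber adjacent to the facet of $L_0$ contains such an $L$, up to signs. So {\bf S1} and {\bf S2} cannot both hold.

Let $\Omega=\emptyset$ if $s'\in J$, and $\Omega=\{y\mid\ba'_{L_0}(y)>k\}$ otherwise. Put $Y=X_Jw^\circ-\Omega$. If $x\in X_J$ and $p\in Z$, then $px\in X_J$, since otherwise $x^{-1}px\in J$. The set $\Omega$ is $W_Z$-stable by \S\ref{zeroproof}, so $Y$ is too.

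It remains to check the hypotheses of Lemma \ref{crit}(2). Put $a=L(s)$ and $b=L(z)$, so $0<b<a$. Then $\Gamma=\{u\}$, with $T_{s'}c_u=v^ac_u$ and $T_zc_u=-v^{-b}c_u$. Let $x\in X_J$, $f\in G$ and $h=\pi_I(xf)$.

\emph{Case $s'\in J$, say $s'=s$.} Here $L(g)=(k-1)a$ and $hs>h$. So $\deg(T_hc_u)\leq(k-1)(a-b)$, and $m(x,e)\equiv0$. Now let $f\neq e$, so that $f$ is an alternating word ending in $r$. If $h\neq e$, it is an alternating word ending in $z$. Put $n=m_{rz}$.

If $n=\infty$, then $h=e$ by \eqref{inv}. Otherwise $W$ is a hyperbolic triangle group, $k$ is odd and $n$ is even. If $n\geq4$, then
$$B(\alpha_r,z\alpha_s)\leq-\cos\tfrac\pi3-2\cos\tfrac\pi6\cos\tfrac\pi4<-1,\qquad B(r\alpha_s,\alpha_z)\leq-\cos\tfrac\pi6-2\cos\tfrac\pi3\cos\tfrac\pi4<-1.$$
So $\ell(h)\leq1$, and $h=e$ if $\ell(f)\geq2$. If $n=2$, then $k\geq5$ and
$$B(\alpha_r,zs\alpha_z)=B(rs\alpha_r,\alpha_z)=-2\cos\tfrac\pi k\cos\tfrac\pi{2k}<-1.$$
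So $\ell(h)\leq2$, and $h=e$ if $\ell(f)\geq3$. This is the step which fails in $\tilde G_2$.

In all cases $h=e$ when $f=g$. For $f\neq e,g$ we have $\deg(T_hc_u)\leq a-b<L(g)-L(f)$, so $m(x,f)\equiv0$.

\emph{Case $s'\notin J$.} Here $W$ has rank at least $4$ and is triangle-free. For $L/a$ close to $L_0$ we have $\Omega=\{y\mid\ba'_L(y)>(k+\frac12)a\}$, which is a left ideal by Proposition \ref{main}. Now $L(g)=ka$ and $\deg(T_hc_u)\leq ka-(k-1)b$, so $m(x,e)\equiv0$. By Lemma \ref{add}(1), $h=e$ if $\ell(f)\geq2$, and $\ell(h)\leq1$ if $\ell(f)=1$. Hence $xg\in X_I$, and $m(x,f)\equiv0$ for $f\neq g$, except when $k=2$, $f\in J$ and $h=s'$.

In this last situation write $xf=x'\cdot s'$. Then $m(x,f)=T_{x'}\otimes c_u\equiv c_{x'u}$. The prefix $xf$ of $x'u$ has the right descents $f$ and $s'$, and $m_{fs'}\geq3$ by our choice of $J$. So $x'u\in\Omega$, and $m(x,f)\equiv0$ in $M/M_\Omega$.

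In both cases Lemma \ref{crit}(2) shows that $Y$ is a union of left cells which does not contain $u$. This completes the proof of Theorem \ref{class}.\qed

\end{document}
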